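\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}

\title{Robust (Rainbow) Subdivisions from a Random Closed Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tomon proved that a graph with $n$ vertices and $n^{1+\alpha}$ edges contains an $\ell$-subdivision of a clique of order $n^{\Omega(\alpha)}$, provided $\ell=\Omega(\frac1\alpha\log\frac1\alpha)$ is odd and $n$ is large. We give a short, self-contained proof of a stronger statement: in a properly edge colored graph on $n$ vertices, $400k^3t^2n^{1+1/k}$ edges force a rainbow $(2k-1)$-subdivision of $K_t$. In particular, the factor $\log\frac1\alpha$ can be removed, which solves a problem posed by Tomon.

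The proof uses neither expanders nor concentration inequalities. Two opposite vertices of a random closed walk are usually joined by many disjoint paths. We observe that fixing one pair of opposite vertices makes the two vertices of the next pair independent, and this is enough to build the subdivision greedily.
\end{abstract}

\section{Introduction}

Many questions in extremal graph theory ask how many edges force a subdivision of a given graph. The \emph{$\ell$-subdivision} of $K_t$ is obtained by replacing the edges of $K_t$ with internally vertex disjoint paths, each having exactly $\ell$ internal vertices. The $t$ original vertices are the \emph{branch vertices}. This paper is about the range in which $\ell$ is bounded and $t$ is a power of the order of the host graph.

\subsection{Robust subdivisions}

By a theorem of Mader \cite{Mader}, large constant average degree forces some subdivision of $K_t$. Kostochka and Pyber \cite{KP} showed that if a large $n$-vertex graph has $n^{1+\alpha}$ edges, then the subdivision can be chosen to have bounded size. Jiang \cite{Jiang} brought the length of each path down to $O(1/\alpha)$, Jiang and Seiver \cite{JiSe} prescribed the lengths exactly, and Janzer \cite{JanzerLong} found the optimal relation between $\alpha$ and the length. These results treat $t$ as a constant. For dense graphs, Alon, Krivelevich and Sudakov \cite{AKS} obtained $1$-subdivisions with $t=\Omega(\sqrt n)$. The main theorem of Tomon \cite{Tomon} gives a polynomially large $t$ at every polynomial density.

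\begin{theorem}[{\cite[Theorem 1.1]{Tomon}}]\label{thm:tomon}
There are constants $c_1,c_2>0$ with the following property. If $\alpha\in(0,1/2)$, $\ell\geq\frac{c_1}{\alpha}\log\frac1\alpha$ is odd and $n>n_0(\alpha,\ell)$, then every $n$-vertex graph with at least $n^{1+\alpha}$ edges contains the $\ell$-subdivision of $K_t$ for some $t\geq n^{c_2\alpha}$.
\end{theorem}

The proof in \cite{Tomon}, which is the only one we know of, passes to an expanding subgraph. It shows by a case analysis and purpose-built concentration inequalities that random subsets of this subgraph expand, iterates this over many rounds of sprinkling, and finally applies the theorem of \cite{AKS}. Tomon asked whether $\ell=O(1/\alpha)$ is enough \cite[Section 4.2]{Tomon}. Our argument takes about two pages, relies on no earlier result about subdivisions, and shows that it is.

\begin{theorem}\label{thm:robust}
Let $\alpha\in(0,1)$ and $\epsilon\in(0,\alpha/2)$, let $\ell\geq 1/\epsilon$ be odd, and let $n>n_0(\epsilon,\ell)$. Then every $n$-vertex graph with at least $n^{1+\alpha}$ edges contains the $\ell$-subdivision of $K_t$ for some $t\geq n^{\alpha/2-\epsilon}$.
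\end{theorem}

The choice $\epsilon=\alpha/4$ covers every odd $\ell\geq 4/\alpha$, so Theorem \ref{thm:tomon} follows with $c_1=6$ and $c_2=1/4$. As noted in \cite{Tomon}, graphs of large girth show that $\ell=\Omega(1/\alpha)$ is necessary, and disjoint unions of complete bipartite graphs show that the exponent $\alpha/2$ cannot be increased.

\subsection{Rainbow subdivisions}

An edge coloring is \emph{proper} if edges sharing a vertex have different colors, and a subgraph is \emph{rainbow} if all of its edges have different colors. Tomon also proved a rainbow version of Theorem \ref{thm:tomon}. We work in this setting throughout, since it costs almost nothing. Our main result has no restriction on the relative sizes of its parameters.

\begin{theorem}\label{thm:main}
Let $k,t\geq2$ be integers. Every properly edge colored graph with $n$ vertices and at least $400k^3t^2n^{1+1/k}$ edges contains a rainbow $(2k-1)$-subdivision of $K_t$.
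\end{theorem}

The proof builds on the method of Janzer \cite{JanzerRainbow}, who found rainbow cycles by showing that most closed walks are nondegenerate. Sharper forms of this method are due to Janzer and Sudakov \cite{JS} and to Kim, Lee, Liu and Tran \cite{KLLT}. Our Lemma \ref{lemma:cycle} is the weighted estimate of \cite[Section 3]{JS}, phrased probabilistically and applied to repeated vertices as well as repeated colors. We include its short proof.

The closest earlier work is that of Jiang, Letzter, Methuku and Yepremyan \cite{JLMY}, who used weighted closed walks to find rainbow subdivisions with paths of polylogarithmic length. The weights, the notion of a good pair, and the plan of joining good pairs greedily all appear there. To locate enough good pairs, they pass to an almost regular expander and take the walk long enough to mix. Our contribution is to replace that part by the short conditioning argument of Section \ref{sect:proofs}, which is similar in spirit to dependent random choice \cite{FS}. It needs only a bound on the minimum degree, and the walk does not have to mix.

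\bigskip
\noindent
\textbf{Organization of the paper.} Section \ref{sect:prelim} fixes the notation, and Section \ref{sect:walks} contains two lemmas on random walks. Theorems \ref{thm:main} and \ref{thm:robust} are proved in Section \ref{sect:proofs}. We close with some remarks in Section \ref{sect:remarks}.

\section{Closed walks and subdivisions}

\subsection{Preliminaries}\label{sect:prelim}

Fix an integer $k\geq2$. In Sections \ref{sect:prelim} and \ref{sect:walks}, $G$ is a nonempty, properly edge colored graph with at most $n$ vertices and minimum degree at least $\delta>0$. The set of colors is disjoint from $V(G)$.

Let $M$ be the symmetric matrix with $M_{uv}=(\deg(u)\deg(v))^{-1/2}$ if $uv\in E(G)$, and $M_{uv}=0$ otherwise. A \emph{walk} of length $m$ is a sequence $x_0,\dots,x_m$ in which consecutive vertices are adjacent. It is \emph{closed} if $x_0=x_m$, and its \emph{weight} is $\prod_{i=1}^mM_{x_{i-1}x_i}$.

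Let $h_j$ be the total weight of the closed walks of length $2j$. Then $h_j=\operatorname{tr}(M^{2j})=\sum_i\lambda_i^{2j}$, where the $\lambda_i$ are the eigenvalues of $M$. The vector $(\sqrt{\deg(v)})_{v\in V(G)}$ is fixed by $M$, so $h_k\geq1$. Hence H\"older's inequality gives
\begin{equation}\label{equ:holder}
h_{k-1}\leq n^{1/k}h_k^{1-1/k}\leq n^{1/k}h_k.
\end{equation}

Let $X=(X_0,\dots,X_{2k})$ be a random closed walk of length $2k$, chosen with probability proportional to its weight. Its indices are taken modulo $2k$. Similarly, a \emph{random $(x,y)$-walk} is a walk of length $k$ from $x$ to $y$, chosen with probability proportional to its weight (assuming that such a walk exists). Weights are unchanged by reversing a walk or rotating a closed walk, and they multiply under concatenation. This gives the following two properties.
\begin{itemize}
\item[(P1)] For every integer $j$, the rotated walk $(X_{i+j})_i$ has the same distribution as $X$.
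\item[(P2)] Conditioned on $(X_0,X_k)=(x,y)$, the halves $(X_0,X_1,\dots,X_k)$ and $(X_0,X_{-1},\dots,X_{-k})$ are independent random $(x,y)$-walks.
\end{itemize}

\subsection{Random closed walks and good pairs}\label{sect:walks}

Before turning to the lemmas, we describe how they will be used.

\bigskip
\noindent
\textbf{Outline of the proof of Theorem \ref{thm:main}.} The walk $X$ is very likely to be a rainbow cycle (Lemma \ref{lemma:cycle}). Thus the pair $(X_0,X_k)$ is usually good, and a good pair can be joined by a path of length $k$ that misses any given small set of vertices and colors (Lemma \ref{lemma:avoid}). By (P1), the pair $(X_1,X_{k+1})$ is usually good as well. Now fix a typical value of $(X_0,X_k)$. As $X_1$ and $X_{k+1}$ lie on different halves of $X$, they become independent by (P2). So the good pairs form a very dense bipartite graph with respect to a product measure. We greedily find a $1$-subdivision of $K_t$ in this graph, replacing its edges by paths of length $k$ as we go.

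\begin{lemma}\label{lemma:cycle}
The probability that $X$ is not a rainbow cycle of length $2k$ is at most $4k^2n^{1/k}/\delta$.
\end{lemma}

\begin{proof}
For an integer $i$, write $X_{i+1/2}$ for the color of the edge $X_iX_{i+1}$. Let $p$ be the maximum of $\PP(X_c=X_{c'})$ over all pairs of distinct indices $c,c'$ modulo $2k$ that differ by an integer. There are $2\binom{2k}{2}<4k^2$ such pairs, so by the union bound it suffices to show that $p\leq n^{1/k}/\delta$. We may assume that $p>0$.

Write a maximizing pair as $c,c+j$ with $j\in\{1,\dots,k\}$. By (P1), we may assume that $c=-a$, where $a\in\{1/2,1\}$. Put $b=j-a$, so that $p=\PP(X_{-a}=X_b)$. The case $a=j=1$ is impossible because consecutive vertices of a walk are distinct. Therefore $0<b<k$.

Condition on $(X_0,X_k)$, and let $\mu$ and $\nu$ be the conditional distributions of $X_a$ and $X_b$. By (P2), the events $X_{-a}=X_b$, $X_{-a}=X_a$ and $X_{-b}=X_b$ have conditional probabilities $\sum_z\mu(z)\nu(z)$, $\sum_z\mu(z)^2$ and $\sum_z\nu(z)^2$, respectively. Using $2\mu(z)\nu(z)\leq\mu(z)^2+\nu(z)^2$ and averaging over $(X_0,X_k)$, we get
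\[
2p\leq\PP(X_{-a}=X_a)+\PP(X_{-b}=X_b)\leq\PP(X_{-a}=X_a)+p.
\]
Since the coloring is proper, $X_{-1/2}=X_{1/2}$ holds if and only if $X_{-1}=X_1$. So for either value of $a$ we have $p\leq\PP(X_{-1}=X_1)$.

A closed walk with $X_{-1}=X_1=v$ consists of a closed walk of length $2k-2$ starting at $v$, together with a detour $v,u,v$ through a neighbor $u=X_0$. The detours at $v$ have total weight $\sum_{u:\,uv\in E(G)}\frac{1}{\deg(u)\deg(v)}\leq\frac1\delta$. Hence, by (\ref{equ:holder}),
\[
p\leq\PP(X_{-1}=X_1)\leq\frac{h_{k-1}}{\delta h_k}\leq\frac{n^{1/k}}{\delta}.\qedhere
\]
\end{proof}

From now on, $s$ is a fixed positive integer.

\begin{definition}(\emph{Good pairs})
A pair of vertices $(x,y)$ is \emph{good} if there is a walk of length $k$ from $x$ to $y$, and the probability that two independent random $(x,y)$-walks fail to form a rainbow cycle of length $2k$ is less than $\frac1{9s}$. Every other pair is \emph{bad}.
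\end{definition}

Given a set $S$ of vertices and colors, say that a walk \emph{avoids} $S$ if it is a rainbow path and none of its colors or internal vertices belongs to $S$.

\begin{lemma}\label{lemma:avoid}
If $(x,y)$ is good and $|S|<s$, then a random $(x,y)$-walk avoids $S$ with probability more than $2/3$.
\end{lemma}

\begin{proof}
Partition the $(x,y)$-walks that do not avoid $S$ into $|S|+1\leq s$ classes, as follows. One class consists of the walks that are not rainbow paths. Each remaining walk is assigned to one element of $S$ that it uses as a color or an internal vertex. Two walks from the same class never form a rainbow cycle of length $2k$. So if the classes have probabilities $p_i$, then $\sum_ip_i^2<\frac{1}{9s}$. By the Cauchy--Schwarz inequality, $(\sum_ip_i)^2\leq s\sum_ip_i^2<\frac19$.
\end{proof}

\subsection{Proofs of the theorems}\label{sect:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
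Let $s=2kt^2$ and $\delta=400k^3t^2n^{1/k}$. Repeatedly deleting vertices of degree less than $\delta$ removes fewer than $\delta n$ edges, so it leaves a nonempty subgraph $G$ of minimum degree at least $\delta$. Let $X$ be the random closed walk in $G$.

Let $\rho$ be the probability that $(X_0,X_k)$ is bad. By (P2) and Lemma \ref{lemma:cycle},
\[
\frac{\rho}{9s}\leq\PP(X\text{ is not a rainbow cycle of length }2k)\leq\frac{4k^2n^{1/k}}{\delta}=\frac1{50s},
\]
so $\rho\leq9/50$. By (P1), the pair $(X_1,X_{k+1})$ is also bad with probability $\rho$. Therefore
\[
\PP\big((X_1,X_{k+1})\text{ is bad}\ \big|\ (X_0,X_k)\text{ is good}\big)\leq\frac{\rho}{1-\rho}\leq\frac9{41}<\frac29.
\]
By averaging, there is a good pair $(x,y)$ such that, conditioned on $(X_0,X_k)=(x,y)$, the pair $(X_1,X_{k+1})$ is bad with probability less than $2/9$. We keep this conditioning for the rest of the proof, and write $U=X_1$ and $W=X_{k+1}=X_{-(k-1)}$.

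By (P2), $U$ and $W$ are independent. Moreover, as $k\geq2$, each of them is an internal vertex of a random $(x,y)$-walk. So Lemma \ref{lemma:avoid} shows that for every $T\subset V(G)$,
\begin{equation}\label{equ:spread}
\text{if }\ \PP(U\in T)\geq\tfrac13\ \text{ or }\ \PP(W\in T)\geq\tfrac13,\ \text{ then }\ |T|\geq s.
\end{equation}
Let $A$ be the set of vertices $u$ with $\PP((u,W)\text{ is bad})\leq1/3$. By independence,
\[
\tfrac13\,\PP(U\notin A)\leq\PP((U,W)\text{ is bad})<\tfrac29.
\]
Thus $\PP(U\in A)>1/3$, and (\ref{equ:spread}) gives $|A|\geq s\geq t$. For $u,u'\in A$, let $B(u,u')$ be the set of vertices $w$ such that both $(u,w)$ and $(u',w)$ are good. By the definition of $A$ we have $\PP(W\in B(u,u'))\geq1/3$, so (\ref{equ:spread}) gives $|B(u,u')|\geq s$.

Take any $t$ vertices of $A$ as branch vertices, and join their pairs one at a time. At each moment, let $S$ consist of all the branch vertices and all other vertices and colors chosen so far. The finished subdivision has $t+(4k-1)\binom t2<s$ vertices and edges in total, so $|S|<s$ throughout. To join $u$ and $u'$, first choose a vertex $w\in B(u,u')\setminus S$. Then choose a path of length $k$ from $u$ to $w$ that avoids $S$, and then a path of length $k$ from $u'$ to $w$ that avoids $S$, updating $S$ after each of these three choices. Both paths exist by Lemma \ref{lemma:avoid}. Together they form a rainbow path of length $2k$ from $u$ to $u'$, all of whose colors and internal vertices are new. When every pair has been joined, we have a rainbow $(2k-1)$-subdivision of $K_t$.
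\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Take any proper edge coloring, for example the one in which all colors are distinct. Let $k=(\ell+1)/2$ and $t=\lceil n^{\alpha/2-\epsilon}\rceil$. Then $k,t\geq2$ and $1/k=2/(\ell+1)<2\epsilon$. Hence
\[
400k^3t^2n^{1+1/k}\leq1600k^3n^{1/k-2\epsilon}\cdot n^{1+\alpha}\leq n^{1+\alpha}
\]
once $n$ is large in terms of $\epsilon$ and $\ell$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

\subsection{Other rainbow consequences}

The last proof works for every proper edge coloring. So the subdivision in Theorem \ref{thm:robust} can be taken to be rainbow, which strengthens \cite[Theorem 1.4]{Tomon}.

Taking $k=\lceil\log_2n\rceil$ in Theorem \ref{thm:main} shows that $O(t^2n(\log n)^3)$ edges force a rainbow subdivision of $K_t$ in which every path has length exactly $2\lceil\log_2n\rceil$. This implies \cite[Theorem 1.3]{Tomon}, where the bound is $n(\log n)^{6+o(1)}$ for fixed $t$. If the lengths are not prescribed, expander methods give better bounds than ours: Wang \cite{Wang} obtained $n(\log n)^{2+o(1)}$ for fixed $t$, and Kuang and Wang \cite{KW} obtained $t^2n(\log n)^{1+o(1)}$. We have not considered the results of \cite{Tomon} on simplicial complexes.

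\subsection{Open problems}

For uncolored graphs and fixed $k$ and $t$, Janzer \cite{JanzerLong} showed that $o(n^{1+1/(2k)})$ edges already force the $(2k-1)$-subdivision of $K_t$. We do not know whether this exponent is compatible with a quadratic dependence on $t$.
\begin{itemize}
\item Given $k\geq 2$, is there a constant $C_k$ such that, for all $t$, every graph with $n$ vertices and at least $C_kt^2n^{1+1/(2k)}$ edges contains the $(2k-1)$-subdivision of $K_t$?
\end{itemize}

\end{document}
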